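\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}

\title{\large\textbf{A short proof of the rank formulae\\
for tamely ramified Iwasawa modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-16mm}
\begin{abstract}
\noindent
For a finite set $S$ of primes different from $p$, Itoh, Mizusawa and Ozaki
determined the $\Z_p$-rank of the $S$-ramified Iwasawa module over the
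cyclotomic $\Z_p$-extension of $\Q$ and of an imaginary quadratic field. We
prove their formulae by computing the dual of this module directly. Each
eigenspace contributed by $S$ is the kernel of one linear form, the $p$-adic
logarithm, on an eigenspace of $S$-units. The computation needs neither class
field theory nor cyclotomic units, and it is the same for all primes $p$ and all
abelian base fields. A proof of the theorem of Baker and Brumer, which shows
that the linear form is not zero, is included.
\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

Fix a prime number $p$ and a finite set $S$ of prime numbers with $p\notin S$.
Write $k_\infty=k\Q_\infty$ for the cyclotomic $\Z_p$-extension of a number
field $k$. The tamely ramified Iwasawa module $X_S(k_\infty)$ is the Galois
group of the largest abelian pro-$p$-extension of $k_\infty$ in which every
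place not lying over $S$, finite or infinite, is unramified. We are concerned
with the number
\[
\lambda_S(k_\infty)=\dim_{\Q_p}\bigl(X_S(k_\infty)\otimes_{\Z_p}\Q_p\bigr).
\]

For $S=\emptyset$ this is Iwasawa's $\lambda$-invariant, which Ferrero
\cite{Fer} and Kida \cite{Kida} computed when $p=2$ and $k$ is imaginary
quadratic. In the same situation Salle \cite{Salle} related
$\lambda_S(k_\infty)$ to $\lambda_S(\Q_\infty)$. Itoh, Mizusawa and Ozaki
\cite{IMO} then obtained the two theorems below, and our purpose is to give a
simpler proof of them. For a prime $\ell\ne p$, let $P_\ell$ count the primes of
$\Q_\infty$ above $\ell$. The maximum of the empty set is taken to be $0$.

\begin{theorem}[{\cite[Theorem 1.1]{IMO}}]\label{rational}
{\rm (i)} Let $p$ be odd. With $S'=\{\ell\in S\mid \ell\equiv1\bmod p\}$ and
$P'_{\max}=\max_{\ell\in S'}P_\ell$, one has
\[
\lambda_S(\Q_\infty)=\sum_{\ell\in S'}P_\ell-P'_{\max}.
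\]

{\rm (ii)} Let $p=2$. With $S^{\pm}=\{\ell\in S\mid\ell\equiv\pm1\bmod 4\}$,
$P^+_{\max}=\max_{\ell\in S^+}P_\ell$ and the set of integers
$\mathbb P=\{P_\ell\mid \ell\in S^-,\ P_\ell\ge P^+_{\max}\}$, one has
\[
\lambda_S(\Q_\infty)=\sum_{\ell\in S}P_\ell-P^+_{\max}-\sum_{P\in\mathbb P}P.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{IMO}}]\label{quadratic}
Keep this notation, and suppose that $k$ is imaginary quadratic.

{\rm (i)} Let $p$ be odd, and let $S''$ consist of the $\ell\in S$ which are
inert in $k$ and congruent to $-1$ modulo $p$. Set $\delta=1$ for
$(p,k)=(3,\Q(\sqrt{-3}))$, and $\delta=0$ for all other pairs. If
$S'\cup S''\neq\emptyset$, then
\[
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)
+\sum_{\ell\in S'\cup S''}P_\ell
+\sum_{\substack{\ell\in S'\\ \ell\ \mathrm{splits\ in}\ k}}P_\ell
-P'_{\max}-\delta .
\]

{\rm (ii)} Let $p=2$, and let $S_k$ consist of the odd prime divisors of the
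discriminant of $k$. If $S\cup S_k\ne\emptyset$, then
\[
\lambda_S(k_\infty)=2\sum_{\ell\in S}P_\ell+\sum_{\ell\in S_k\setminus S}P_\ell
-1-P^+_{\max}-\sum_{P\in\mathbb P}P .
\]
\end{theorem}

The proof in \cite{IMO} has two stages. The first reduces the theorems to the
finiteness of $X_{\{\ell\}}(\Q_\infty)$. It uses ray class groups and the
structure of the norm-coherent global units, which is derived from Sinnott's
index formula. The second computes the larger module
$X_{\{p,\ell\}}(\Q_\infty)$ from Leopoldt's conjecture for the layers and the
structure of the norm-coherent local units, and then shows that its inertia
group at $p$ has finite index. This is done with an auxiliary Kummer extension
and the theorem of Baker and Brumer.

There are two later treatments, both for odd $p$. Itoh \cite{Itoh} extended the
method to abelian fields. Jaulent \cite{Jau21} recovered and extended the
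formulae by means of asymptotic formulae for generalized class groups, Gras's
reflection identities and class field theory. His main theorem expresses the
real part of the answer through the imaginary $S$-units which are infinitesimal
at $p$, and is the earlier result closest to our point of view.

We show that these $S$-units can be reached directly, with none of the above
tools except Kummer theory and the theorem of Baker and Brumer. Consider
homomorphisms from the Iwasawa module to $\Q_p(1)$. Since tame inertia is
$\Z_p(1)$, they are fixed by an open subgroup of the Galois group, modulo
unramified ones. The fixed ones are the Kummer classes of those $p$-adic
combinations of $S$-units, in a single number field, whose logarithm is zero. On
each eigenspace this is one linear equation, and the theorems follow by counting
characters. All of $S$ is handled at once, and $p=2$ is distinguished only in
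the count.

\begin{example}
Take $p=2$ and $S=\{3,11\}$. The $S$-units $(1+\sqrt{-2})/(1-\sqrt{-2})$ and
$(3+\sqrt{-2})/(3-\sqrt{-2})$ are multiplicatively independent, but both of
their $2$-adic logarithms lie on the line $\Q_2\sqrt{-2}$. The resulting linear
relation accounts for $\lambda_S(\Q_\infty)=1$.
\end{example}

\begin{remark}
Our contribution is this shortened route; its ingredients are known. The idea of
applying Brumer's theorem to Kummer generators supported over $S$ belongs to
\cite{IMO}, and the cyclotomic action on tame inertia is used in both \cite{IMO}
and \cite{Itoh}. Lemma \ref{kummer} is a form of the Kummer theory set out by
Khare and Wintenberger \cite[\S2]{KW}. Lemma \ref{mult} is the argument of Ax
\cite{Ax} and Brumer \cite{Bru} for Leopoldt's conjecture, applied to $S$-units
(cf.\ \cite{Jau85}). We prove both lemmas in full.
\end{remark}

Section 2 lists the classical facts that we use and derives both theorems from
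one formula, which is proved in Section 3 for every abelian field. Section 4
contains a proof of the theorem of Baker and Brumer. A reader who accepts that
theorem, as is done in \cite{IMO} and \cite{Itoh}, may stop after Section 3.

%------------------------------------------------------------------------------
\section{Preliminaries}

We fix an embedding $\Qb\subset\Qb_p$ and normalize the $p$-adic logarithm by
$\log_pp=0$. The absolute Galois group of a field $L$ is denoted by $G_L$.
Homomorphisms and cocycles on Galois groups are always continuous. We use the
following results.

\begin{itemize}
\item[(A)] (Iwasawa; see \cite[\S13.3]{Was}.) For some $a\ge0$, the
$\Z_p$-module $p^aX_\emptyset(k_\infty)$ is finitely generated. Moreover
$X_\emptyset(\Q_\infty)=0$.

\item[(B)] (Dirichlet, Herbrand; see \cite[\S8.7]{NSW}.) Let $F/\Q$ be a finite
Galois extension, and $E_S$ the group of elements of $F^\times$ which are units
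at all finite places not over $S$. As a representation of $\Gal(F/\Q)$, the
space $(E_S\otimes\Q)\oplus\Q$ is isomorphic to the permutation representation
on the places of $F$ over $S\cup\{\infty\}$.

\item[(C)] (Baker \cite{Bak}, Brumer \cite{Bru}.) If algebraic integers
$\alpha_0,\dots,\alpha_r$ are multiplicatively independent and are $p$-adic
units, then $\log_p\alpha_0,\dots,\log_p\alpha_r$ are linearly independent over
$\Qb$.

\item[(D)] (Ferrero \cite{Fer}, Kida \cite{Kida}.) Let $p=2$ and let $k$ be
imaginary quadratic. Then $\lambda_\emptyset(k_\infty)=\sum_{\ell\in S_k}P_\ell-1$
if $S_k\ne\emptyset$, and $\lambda_\emptyset(k_\infty)=0$ if $S_k=\emptyset$.
\end{itemize}

As in \cite{IMO}, (D) serves only to insert the value of
$\lambda_\emptyset(k_\infty)$ in Theorem \ref{quadratic}\,(ii). Of (A), Theorem
\ref{rational} needs only $X_\emptyset(\Q_\infty)=0$, which is elementary.
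Indeed, a pro-$p$-extension of $\Q$ unramified outside $p$ is totally ramified
at $p$: otherwise an inertia group would lie in an open normal subgroup of index
$p$, contrary to Minkowski's theorem.

The kernel of $X_S(k_\infty)\to X_\emptyset(k_\infty)$ is generated by finitely
many procyclic inertia groups. So $p^aX_S(k_\infty)$ is finitely generated over
$\Z_p$ by (A), and
\begin{equation}\label{dual}
\lambda_S(k_\infty)=\dim_{\Q_p}\Hom(X_S(k_\infty),\Q_p)<\infty .
\end{equation}

Let $\kappa:G_\Q\to\Z_p^\times$ be the cyclotomic character, and $\omega$ the
Teichm\"uller character, whose conductor is $p$ for odd $p$ and $4$ for $p=2$.
They agree on $G_{\Q_\infty}$. For a character $\chi:G_\Q\to\Qb^\times$ of
finite order, $\chi(\ell)$ is its value at a Frobenius element of $\ell$, or $0$
if $\chi$ is ramified at $\ell$. Thus $\chi(\ell)=1$ means that $\chi$ is
trivial on the decomposition groups at $\ell$. Put
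$n_S(\chi)=\#\{\ell\in S\mid\chi(\ell)=1\}$ and
\[
m_S(\chi)=
\begin{cases}
\max\{n_S(\chi)-1,\,0\}&\text{if $\chi$ is odd or trivial},\\
n_S(\chi)&\text{if $\chi$ is even and nontrivial}.
\end{cases}
\]
Let $\Xi(k)$ be the set of characters of finite order of $G_\Q$ which agree with
$\omega$ on $G_{k_\infty}$. The formula that we shall prove is
\begin{equation}\label{key}
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+\sum_{\chi\in\Xi(k)}m_S(\chi).
\end{equation}

\begin{lemma}\label{count}
Formula \eqref{key}, for $\Q$ and for imaginary quadratic fields, implies
Theorems \ref{rational} and \ref{quadratic}.
\end{lemma}

\begin{proof}
Let $\Psi\simeq\Q_p/\Z_p$ be the group of characters of finite order of
$\Gal(\Q_\infty/\Q)$, and $\Psi[P]$ its subgroup of order $P$. The Frobenius
element of $\ell\neq p$ topologically generates the subgroup of index $P_\ell$
of $\Gal(\Q_\infty/\Q)$. So $\psi\mapsto\psi(\ell)$ maps $\Psi$ onto
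$\mu_{p^\infty}$ with kernel $\Psi[P_\ell]$. For a character $\eta$ of finite
order, the set
\[
\Psi_\ell(\eta)=\{\psi\in\Psi\mid(\eta\psi)(\ell)=1\}
\]
therefore has $P_\ell$ elements if $\eta(\ell)\in\mu_{p^\infty}$, and is empty
otherwise.

All members of $\Xi(\Q)=\omega\Psi$ are odd, so \eqref{key} reads
\[
\lambda_S(\Q_\infty)=\sum_{\ell\in S}|\Psi_\ell(\omega)|
-\Bigl|\bigcup_{\ell\in S}\Psi_\ell(\omega)\Bigr| .
\]
For odd $p$, the nonempty sets here are the nested groups $\Psi[P_\ell]$ with
$\ell\in S'$, and Theorem \ref{rational}\,(i) follows. Let $p=2$. The primes
$\ell\in S^+$ give the groups $\Psi[P_\ell]$, whose union has $P^+_{\max}$
elements. A prime $\ell\in S^-$ gives the $P_\ell$ characters of order exactly
$2P_\ell$. These lie in that union if $P_\ell<P^+_{\max}$, and outside it
otherwise. Theorem \ref{rational}\,(ii) follows.

Let $k$ be imaginary quadratic with character $\varepsilon$. Then $\Xi(k)$ is
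the disjoint union of $\omega\Psi$ and $\omega\varepsilon\Psi$, and all members
of the second coset are even. Put $\delta=1$ if this coset contains the trivial
character, and $\delta=0$ if not. For $S\ne\emptyset$, \eqref{key} gives
\begin{equation}\label{relative}
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+\lambda_S(\Q_\infty)
+\sum_{\substack{\ell\in S\\ \omega(\ell)\varepsilon(\ell)\in\mu_{p^\infty}}}P_\ell
\;-\delta .
\end{equation}
For odd $p$, the order of $\omega\varepsilon$ is prime to $p$. So $\delta=1$
means $\omega=\varepsilon$, that is, $(p,k)=(3,\Q(\sqrt{-3}))$. The sum runs
over the $\ell\in S$ with $\omega(\ell)=\varepsilon(\ell)$, which are the split
primes of $S'$ and the primes of $S''$. This is Theorem \ref{quadratic}\,(i).

For $p=2$, the sum runs over $S\setminus S_k$, and $\delta=1$ means that $k$ is
$\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$, that is, $S_k=\emptyset$. By (D) we have
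$\lambda_\emptyset(k_\infty)-\delta=\sum_{\ell\in S_k}P_\ell-1$, so
\eqref{relative} becomes
\[
\lambda_S(k_\infty)=\lambda_S(\Q_\infty)+\sum_{\ell\in S\cup S_k}P_\ell-1 .
\]
By (D), this also holds when $S=\emptyset\ne S_k$. It is Theorem
\ref{quadratic}\,(ii).
\end{proof}

%------------------------------------------------------------------------------
\section{Proofs of the theorems}

In view of Lemma \ref{count}, it remains to prove the following.

\begin{theorem}\label{keythm}
Formula \eqref{key} holds for every prime $p$ and every finite abelian extension
$k/\Q$.
\end{theorem}

Put $K=k(\mu_{p^\infty})$, an abelian extension of $\Q$. The decomposition group
of a prime $\ell\ne p$ in $\Gal(K/\Q)$ is open, since $\ell$ has infinite order
in $\Z_p^\times$. Choose $F=k(\mu_{p^t})$ with $t\ge2$ so large that
$\varGamma=\Gal(K/F)$ lies in the decomposition group of every $\ell\in S$. Then
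$\varGamma\simeq\Z_p$. Let $\gamma$ be a topological generator of $\varGamma$,
put $G=\Gal(F/\Q)$, and let $E_S$ be the group of $S$-units of $F$ as in (B).

Let $V_S$ be the space of homomorphisms $f:G_K\to\Q_p(1)$ which vanish on the
inertia groups at all finite places not over $S$. The group $\Gal(K/\Q)$ acts on
it by $(gf)(h)=\kappa(g)f(g^{-1}hg)$. We compare $V_S$ with
\[
N_S=\Ker\Bigl(\log_p:E_S\otimes\Q_p\longrightarrow\prod_{v\mid p}F_v\Bigr).
\]
The spaces $V_\emptyset$ and $N_\emptyset$ are formed with the same fields $K$
and $F$.

\begin{lemma}\label{tame}
$(\gamma-1)V_S\subset V_\emptyset$.
\end{lemma}

\begin{proof}
Let $f\in V_S$, and let $I\subset D\subset G_F$ be the inertia and decomposition
groups of a place of $\Qb$ over $S$. Then $I\subset G_K$, and $\gamma$ lifts to
some $g\in D$ by the choice of $F$. On $I$, the map $f$ factors through the
maximal pro-$p$ quotient $\Z_p(1)$ of $I$, where conjugation by $g$ is
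multiplication by $\kappa(g)$. Hence $f(g^{-1}hg)=\kappa(g)^{-1}f(h)$ for
$h\in I$, which says that $\gamma f-f$ vanishes on $I$.
\end{proof}

\begin{lemma}\label{kummer}
$V_S^{\varGamma}\simeq N_S$ as $\Q_p[G]$-modules.
\end{lemma}

\begin{proof}
For a field $L$ of characteristic $0$, Kummer theory gives the functorial
isomorphism
\[
\mathcal H(L):=\Q_p\otimes_{\Z_p}\varprojlim L^\times/(L^\times)^{p^n}
\simeq H^1(G_L,\Q_p(1)).
\]
We shall use twice the following case of Sah's lemma.
\begin{itemize}
\item[$(*)$] Let $D\subset G_F$ be a closed subgroup with $\kappa(D)\ne1$. If a
cocycle $c:D\to\Q_p(1)$ vanishes on a normal subgroup with abelian quotient,
then $c$ is a coboundary.
\end{itemize}
Indeed $c(gg')=c(g'g)$, that is, $(\kappa(g')-1)c(g)=(\kappa(g)-1)c(g')$, and it
suffices to fix $g'$ with $\kappa(g')\ne1$.

By $(*)$, the restriction map
$H^1(G_F,\Q_p(1))\to\Hom(G_K,\Q_p(1))^\varGamma$ is injective. It is also
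surjective: since $\varGamma\simeq\Z_p$, we can write $G_F=G_K\rtimes\varGamma$,
and an invariant $f$ extends to the cocycle $hg\mapsto f(h)$
$(h\in G_K,\ g\in\varGamma)$. We obtain a $G$-isomorphism $x\mapsto f_x$ from
$\mathcal H(F)$ onto $\Hom(G_K,\Q_p(1))^\varGamma$.

Let $v$ be a finite place of $F$, and let $I\subset D\subset G_F$ be the inertia
and decomposition groups of any place of $\Qb$ over $v$. We determine when $f_x$
vanishes on $I\cap G_K$.

If $v\nmid p$, then $I\cap G_K=I$ is the absolute Galois group of the maximal
unramified extension $L$ of $F_v$. The units of $L$ are $p$-divisible, so
$\ord_v$ identifies $\mathcal H(L)$ with $\Q_p$. The condition is therefore
$\ord_vx=0$.

If $v\mid p$, then $\kappa(D)\ne1$, and $D/(I\cap G_K)$ is abelian because it
embeds in $(D/I)\times\varGamma$. By $(*)$, and since coboundaries vanish on
$D\cap G_K$, the condition is that $x$ be trivial in $\mathcal H(F_v)$. The pair
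$(\ord_v,\log_p)$ identifies $\mathcal H(F_v)$ with $\Q_p\times F_v$, so this
means that $\ord_vx=0$ and that $\log_px=0$ in $F_v$.

It remains to identify $E_S\otimes\Q_p$ with the space of $x\in\mathcal H(F)$
such that $\ord_vx=0$ for all $v$ not over $S$. Let $h_F$ be the class number of
$F$, and let $\pi_v$ generate the $h_F$-th power of the prime ideal $v$. Then
\[
u(y)=y^{h_F}\prod_{v\text{ not over }S}\pi_v^{-\ord_vy}
\]
defines a homomorphism $u:F^\times\to E_S$. On $E_S$ it is the $h_F$-th power,
so $E_S\otimes\Q_p\to\mathcal H(F)$ is injective. If
$x=(x_n)\in\varprojlim F^\times/(F^\times)^{p^n}$ has $\ord_vx=0$ for all $v$
not over $S$, then $x_n^{h_F}\equiv u(x_n)$ modulo $p^n$-th powers. Hence
$x^{h_F}$ is the image of $u(x)\in E_S\otimes\Z_p$, as required.
\end{proof}

\begin{lemma}\label{mult}
Every character $\chi$ of $G$ has multiplicity $m_S(\chi)$ in
$N_S\otimes_{\Q_p}\Qb_p$. In particular, $N_\emptyset=0$.
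\end{lemma}

\begin{proof}
Let $E^\chi$ be the $\chi$-eigenspace of $E_S\otimes\Qb$. By (B) and Frobenius
reciprocity, its dimension is $n_S(\chi)+1$ if $\chi$ is even and nontrivial,
and $n_S(\chi)$ otherwise.

After extension of scalars to $\Qb_p$, the map defining $N_S$ becomes
$x\mapsto(\mathcal L(\sigma x))_{\sigma\in G}$, where
$\mathcal L:E_S\otimes\Qb_p\to\Qb_p$ is the linear extension of $\log_p$ for our
fixed embedding. On the $\chi$-eigenspace we have
$\mathcal L(\sigma x)=\chi(\sigma)\mathcal L(x)$. So the $\chi$-eigenspace of
$N_S\otimes\Qb_p$ is the kernel of the single form $\mathcal L$ on
$E^\chi\otimes_{\Qb}\Qb_p$.

The space $E_S\otimes\Q$ has a basis consisting of algebraic integers, and these
are $p$-adic units because $p\notin S$. By (C), $\mathcal L$ is injective on
$E_S\otimes\Qb$. Thus $\mathcal L$ is not zero on $E^\chi$ unless $E^\chi=0$,
and the kernel has dimension $\max\{\dim E^\chi-1,0\}=m_S(\chi)$.
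\end{proof}

\begin{proof}[Proof of Theorem \ref{keythm}]
The group $\varDelta=\Gal(K/k_\infty)$ is finite, and $\kappa=\omega$ on it. Let
$W_S$ be the subspace of $V_S$ on which $\varDelta$ acts by $\omega$. It
consists of those $f\in V_S$ which are invariant under conjugation by
$G_{k_\infty}$. As $\Q_p$ is uniquely divisible, such an $f$ extends uniquely to
a homomorphism $G_{k_\infty}\to\Q_p$. The extension kills every subgroup which
it maps to a finite group, and hence kills the inertia groups at all places not
over $S$, including the infinite ones. Thus
$W_S\simeq\Hom(X_S(k_\infty),\Q_p)$, and $\dim W_S=\lambda_S(k_\infty)$ by
\eqref{dual}. In the same way $\dim W_\emptyset=\lambda_\emptyset(k_\infty)$.

By Lemma \ref{tame}, $\gamma-1$ maps $W_S$ into $W_\emptyset$. By Lemmas
\ref{kummer} and \ref{mult} for the empty set, $\gamma-1$ is injective on the
finite-dimensional space $W_\emptyset$, so the image is all of $W_\emptyset$.
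Therefore
\[
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+\dim W_S^\varGamma .
\]
By the same two lemmas for $S$, $\dim W_S^\varGamma$ is the sum of $m_S(\chi)$
over those $\chi\in\Xi(k)$ which factor through $G$. Any other $\chi\in\Xi(k)$
is a character of $\Gal(K/\Q)$ that is nontrivial on $\varGamma$, and hence on
the decomposition group of every $\ell\in S$. It has $m_S(\chi)=0$, and
\eqref{key} follows.
\end{proof}

Together with Lemma \ref{count}, this proves Theorems \ref{rational} and
\ref{quadratic}.

%------------------------------------------------------------------------------
\section{Linear independence of logarithms}

So that the transcendental step can be checked as well, we prove (C). The method
is that of Baker \cite{Bak} and Brumer \cite{Bru}, and we claim no novelty for
it. We use Siegel's lemma in the following form: a system of at most $N/2$
homogeneous linear equations in $N$ unknowns, with integer coefficients of
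absolute value at most $A$ (where $A\ge1$), has a nonzero integer solution whose
entries have absolute value at most $NA$. Let $v_p$ be the valuation of $\Qb_p$
with $v_p(p)=1$.

\begin{proof}[Proof of {\rm (C)}]
Suppose that there is a linear relation. After renumbering the $\alpha_i$ and
replacing them by powers, we may assume that $v_p(\alpha_i-1)\ge2$ for all $i$
and that $\log_p\alpha_0=\sum_{i=1}^r\beta_i\log_p\alpha_i$ with algebraic
integers $\beta_i$. Let $M$ be a number field containing all $\alpha_i$ and
$\beta_i$, and $\mathcal O$ the valuation ring of its closure in $\Qb_p$. For a
large integer $q$, put
\[
B=q^{2r+2},\qquad T=Bq^2,\qquad J=(r+1)(2r+2),
\]
so that $q^J=B^{r+1}$. The implied constants below do not depend on $q$.

For $\nu=(\nu_0,\dots,\nu_r)\in\{0,\dots,B-1\}^{r+1}$ and
$\tau\in\Z_{\ge0}^r$, put $|\tau|=\sum_i\tau_i$ and
\[
a_\nu=\prod_{i=0}^r\alpha_i^{\nu_i},\qquad
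b_{\nu,\tau}=\prod_{i=1}^r(\nu_i+\nu_0\beta_i)^{\tau_i},\qquad
\varphi_\tau(z)=\sum_\nu c_\nu b_{\nu,\tau}\exp(z\log_pa_\nu),
\]
with integers $c_\nu$ to be chosen. The assumed relation gives
$\log_pa_\nu=\sum_{i=1}^r(\nu_i+\nu_0\beta_i)\log_p\alpha_i$. Hence, with $e_i$
the standard basis vectors,
\begin{equation}\label{derivative}
\varphi_\tau'=\sum_{i=1}^r(\log_p\alpha_i)\,\varphi_{\tau+e_i}.
\end{equation}
For an integer $s\ge0$ we have $\varphi_\tau(s)=\sum_\nu c_\nu b_{\nu,\tau}a_\nu^s$.
If $|\tau|\le JT$, all complex conjugates of the algebraic integer
$b_{\nu,\tau}a_\nu^s$ have absolute value at most $\exp O(T\log q+Bs)$. For
$1\le j\le J$, consider the assertion
\[
(\mathrm Z_j)\qquad
\varphi_\tau(s)=0\quad\text{whenever }|\tau|\le(J-j)T\text{ and }0\le s<q^j .
\]

Written in an integral basis of $M$, $(\mathrm Z_1)$ is a system of
$O(T^rq)=O(B^{r+1}/q)$ equations in the $B^{r+1}$ unknowns $c_\nu$. By Siegel's
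lemma it has a nonzero solution with $|c_\nu|\le\exp O(T\log q)$, which we fix.

Assume $(\mathrm Z_j)$ with $j<J$, and let $|\tau|\le(J-j-1)T$. By
\eqref{derivative}, $\varphi_\tau$ vanishes to order at least $T$ at each of
$0,1,\dots,q^j-1$. Since $v_p(\log_pa_\nu)\ge2$ and $v_p(n!)\le n$, we have
$\varphi_\tau(z)=\Phi(pz)$ with $\Phi\in\mathcal O[[Y]]$, and $\Phi$ is
divisible in $\mathcal O[[Y]]$ by $\prod_{0\le i<q^j}(Y-pi)^T$. Hence
$v_p(\varphi_\tau(s))\ge Tq^j$ for every integer $s$. For $0\le s<q^{j+1}$, the
norm of $\varphi_\tau(s)$ from $M$ to $\Q$ is thus an integer divisible by
$p^{Tq^j}$, while its absolute value is at most
\[
\exp O(T\log q+Bq^{j+1})=\exp O\bigl(T(\log q+q^{j-1})\bigr).
\]
If $q$ is large enough, the norm must be zero. This proves $(\mathrm Z_{j+1})$.

Finally, $(\mathrm Z_J)$ says that $\sum_\nu c_\nu a_\nu^s=0$ for
$0\le s<B^{r+1}$. The $a_\nu$ are distinct by multiplicative independence, so
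their Vandermonde determinant is not zero. Hence all $c_\nu$ vanish, a
contradiction.
\end{proof}

\begin{remark}
For $p=2$ and $p=3$, Theorems \ref{rational} and \ref{quadratic} need no
transcendence at all. In these cases the characters of $G$ take values in
$\Q(\mu_{p^\infty})$, where $p$ is totally ramified. So an irreducible
$\Q[G]$-submodule $U$ of $E_S\otimes\Q$ stays irreducible over $\Q_p$. The map
defining $N_S$ is not zero on $U$, since a $p$-adic unit with logarithm $0$ is a
root of unity. It is therefore injective on $U\otimes\Q_p$. Choosing $U$ so that
$\chi$ occurs in it, we see that $\mathcal L$ is not zero on $E^\chi$ when
$E^\chi\neq0$. This is all that Lemma \ref{mult} requires.
\end{remark}

\begin{remark}
For any $p$, the nonvanishing that we use for $k=\Q$ is also necessary. Indeed,
let $k=\Q$ and $S=\{\ell\}$. Then $W_\emptyset=0$, so $W_S=W_S^\varGamma$ by
Lemma \ref{tame}. Lemma \ref{kummer} now shows, without (C), that
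$\lambda_{\{\ell\}}(\Q_\infty)$ is the number of $\chi\in\omega\Psi$ with
$\chi(\ell)=1$ for which $\mathcal L$ vanishes on the line $E^\chi$. Theorem
\ref{rational} for one prime says precisely that there is no such $\chi$.
\end{remark}

%------------------------------------------------------------------------------
\begin{thebibliography}{99}\small

\bibitem{Ax} J. Ax,
\textit{On the units of an algebraic number field},
Illinois J. Math.\ \textbf{9} (1965), 584--589.

\bibitem{Bak} A. Baker,
\textit{Linear forms in the logarithms of algebraic numbers},
Mathematika \textbf{13} (1966), 204--216.

\bibitem{Bru} A. Brumer,
\textit{On the units of algebraic number fields},
Mathematika \textbf{14} (1967), 121--124.

\bibitem{Fer} B. Ferrero,
\textit{The cyclotomic $\Z_2$-extension of imaginary quadratic fields},
Amer.\ J. Math.\ \textbf{102} (1980), 447--459.

\bibitem{Itoh} T. Itoh,
\textit{On tamely ramified Iwasawa modules for the cyclotomic $\Z_p$-extension
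of abelian fields},
Osaka J. Math.\ \textbf{51} (2014), 513--537; arXiv:1108.4266.

\bibitem{IMO} T. Itoh, Y. Mizusawa and M. Ozaki,
\textit{On the $\Z_p$-ranks of tamely ramified Iwasawa modules},
Int.\ J. Number Theory \textbf{9} (2013), DOI 10.1142/S1793042113500395;
arXiv:1103.3916.

\bibitem{Jau85} J.-F. Jaulent,
\textit{Sur l'ind\'ependance $\ell$-adique de nombres alg\'ebriques},
J. Number Theory \textbf{20} (1985), 149--158.

\bibitem{Jau21} J.-F. Jaulent,
\textit{Sur les modules d'Iwasawa $S$-ramifi\'es $T$-d\'ecompos\'es},
arXiv:2103.07300.

\bibitem{KW} C. Khare and J.-P. Wintenberger,
\textit{Ramification in Iwasawa modules},
arXiv:1011.6393.

\bibitem{Kida} Y. Kida,
\textit{On cyclotomic $\Z_2$-extensions of imaginary quadratic fields},
T\^ohoku Math.\ J. (2) \textbf{31} (1979), 91--96.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\textit{Cohomology of Number Fields}, 2nd ed.,
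Grundlehren Math.\ Wiss.\ \textbf{323}, Springer, 2008.

\bibitem{Salle} L. Salle,
\textit{On maximal tamely ramified pro-$2$-extensions over the cyclotomic
$\Z_2$-extension of an imaginary quadratic field},
Osaka J. Math.\ \textbf{47} (2010), 921--942.

\bibitem{Was} L. C. Washington,
\textit{Introduction to Cyclotomic Fields}, 2nd ed.,
Grad.\ Texts in Math.\ \textbf{83}, Springer, 1997.

\end{thebibliography}
\end{document}
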